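# A short proof that the fitness coefficient is consistent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fitness coefficient of Mazo and Portier is the maximum likelihood weight of a fitted parametric density in a mixture with a leave-one-out kernel estimate. They proved that it tends to 1 when the model is true and to 0 when it is false. We give a short, elementary proof. It rests on two facts: the score of the mixture is a sum of bounded terms, and at the true density its variance is at most a constant times the absolute value of its mean. The proof needs no smoothness or tail condition on the density and no asymptotic theory of the maximum likelihood estimator.

## 1. The theorem

Let $X,X_1,\dots,X_n$ be independent with density $f$ on $\mathbb R^d$. Let $\mathcal P=\{f_\theta:\theta\in\Theta\}$ be a family of densities, and let $\hat\theta$ be a maximum likelihood estimator. Densities equal almost everywhere are identified. Given a kernel $K$, a bandwidth $h=h_n>0$, a number $\Delta=\Delta_n\ge0$ and a function $q\ge 0$, put
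$$
N=n-1,\qquad K_h(x)=h^{-d}K(x/h),\qquad \xi_i=\frac1N\sum_{j\ne i}K_h(X_i-X_j)+\Delta q(X_i).
$$
The *fitness coefficient* $\hat\alpha$ is any measurable maximizer over $[0,1]$ of
$$
L(\alpha)=\sum_{i=1}^n\log\big(\alpha f_{\hat\theta}(X_i)+(1-\alpha)\xi_i\big).
$$

We make three assumptions.

* **(K)** $K$ is a bounded probability density, $q$ is integrable, $h\to0$, $nh^d\to\infty$ and $\Delta\to0$.
* **(M)** $\Theta\subset\mathbb R^p$ is compact, and $f_\theta(x)\le e^{\ell(x)|\theta-\theta'|}f_{\theta'}(x)$ for all $x,\theta,\theta'$, where $0\le\ell<\infty$ and $E\ell(X)<\infty$.
* **(P)** For large $n$, $f_\theta(X)+\Delta q(X)>0$ almost surely.

By (M), condition (P) does not depend on $\theta$. Its only role is to make $L$ finite on $(0,1)$.

**Theorem 1.** *Let $f$ be any density, and assume* (K), (M) *and* (P).

(i) *If $f\in\mathcal P$, $h^d\log n\to0$ and $nh^d\Delta\to0$, then $\hat\alpha\to1$ in probability.*

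(ii) *If $f\notin\mathcal P$, then $\hat\alpha\to0$ in probability.*

### Previous work

Olkin and Spiegelman [7] studied this mixing weight with the ordinary kernel estimate in place of $\xi_i$. Mazo and Portier [6, Theorem 2] introduced the version above and proved its consistency. I know of no proof other than theirs. All references to their hypotheses and proof are to the arXiv version, which assumes:

* **(H1)** $f$ is bounded and satisfies a second-order smoothness condition.
* **(H2)** $K$ is a bounded, compactly supported density of radial or product form, with a profile of bounded variation. Also $nh^{2d+4}\to0$ and $nh^d/|\log h|\to\infty$.
* **(H3)** $q$ is bounded and integrable with $E|\log q(X)|<\infty$, and $f$ satisfies three tail conditions involving an exponent $\beta\in(0,1]$.
* **(A1)** Condition (M) holds with $E\ell(X)^2<\infty$, together with identifiability and envelope conditions.

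For (i) they also assume $nh^d\Delta\to0$ and a condition (A2) that gives asymptotic normality of $\hat\theta$. For (ii) they also assume $\Delta\to0$ and
$$
\Big(\sqrt{|\log h|/(nh^d)}+h^2\Big)|\log\Delta|^{1/\beta}\to0 .
$$

**Theorem 1 contains their theorem.** Condition (H2) gives $h\le n^{-1/(2d+4)}$ for large $n$. Hence $h^d\log n\to0$ and $nh^d\to\infty$, and (K) holds in both cases. Condition (M) is part of (A1). Condition (P) is automatic in case (i). In case (ii) it holds because their hypotheses force $q(X)>0$ almost surely and $\Delta>0$ for large $n$.

### What is new

The proof in [6] consists of two intermediate theorems and eight lemmas. It treats the linear and quadratic parts of the log-likelihood separately, using decompositions of U-statistics of orders two and three and a truncation of the tails. It also uses a uniform convergence rate for kernel estimates, Glivenko–Cantelli preservation theorems, and the asymptotic normality of $\hat\theta$.

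We keep the insight of [6] that the kernel estimate loses at least order $h^{-d}$ in log-likelihood, which dominates the parametric error. We replace the technical argument by one mean–variance estimate for a bounded score (Proposition 2).

The result is also stronger. Conditions (H1) and (A2), the tail conditions in (H3), and the lower bound on $\Delta$ all disappear. In particular, Theorem 1 covers the Gaussian kernel used in the experiments of [6]. It also covers the plain leave-one-out estimate ($\Delta=0$) whenever $f_\theta(X)>0$ almost surely.

Beyond elementary probability, we use two textbook facts.

* **Approximate identities.** For densities $K$ and $f$, $\|K_h*f-f\|_1\to0$ as $h\to0$.
* **The Efron–Stein inequality** ([3]; in this form, [1, Theorem 3.1]). If $S,S_1,\dots,S_n$ are square-integrable functions of independent variables $X_1,\dots,X_n$, and $S_j$ does not depend on $X_j$, then $\operatorname{Var}S\le\sum_jE(S-S_j)^2$.

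Devroye [2] used the Efron–Stein inequality to obtain bounds for kernel estimates that hold for all densities. It is applied to leave-one-out statistics in, for example, [5]. Bounds of that kind give variance $O(n)$ for a sum of $n$ terms, which is too weak here. The new point is to bound the variance by the mean.

## 2. The score

Fix $\alpha\in(0,1)$ and put $t=1-\alpha$. The letter $C$ and the symbol $\lesssim$ refer to constants depending only on $\alpha$. For $v\ge0$ define
$$
w(v)=\frac1{\alpha+tv},\qquad \psi(v)=(v-1)w(v),\qquad \chi(v)=(v-1)^2w(v),
$$
and set $\psi(\infty)=1/t$. Then
$$
-L'(\alpha)=Z:=\sum_{i=1}^n\psi\big(\xi_i/f_{\hat\theta}(X_i)\big).
$$
Since $L$ is concave, $Z<0$ implies $\hat\alpha>\alpha$, and $Z>0$ implies $\hat\alpha<\alpha$. As $\alpha$ is arbitrary, it suffices to prove that
$$
P(Z<0)\to1\ \text{ in case (i)},\qquad P(Z>0)\to1\ \text{ in case (ii)}. \tag{1}
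$$

**Properties of $\psi$.** Direct calculation gives
$$
w=1-t\psi,\qquad v-1=\psi(v)+t\chi(v),\qquad \psi(v)-\psi(u)=(v-u)w(u)w(v). \tag{2}
$$
We have $0<w\le1/\alpha$, so $\psi$ is bounded, increasing and Lipschitz.

For $v\in[0,\infty]$, the function $G(a)=\psi(ve^{-a})$ satisfies $G'=-(1-tG)(1+\alpha G)$. Thus $G$, $G'$ and $G''$ are bounded uniformly in $v$, and $|G'(0)+1|\lesssim|\psi(v)|$. With $\rho(a)=\min(a^2,|a|)$, it follows that for all real $a$,
$$
|\psi(ve^{-a})-\psi(v)|\lesssim\min(1,|a|), \tag{3}
$$
$$
\psi(ve^{-a})\le\psi(v)-a+C|\psi(v)|\sqrt{\rho(a)}+C\rho(a). \tag{4}
$$
Inequality (4) follows from Taylor's formula when $|a|\le1$, and from (3) when $|a|>1$.

**Normalization.** For $i\ne j$ put
$$
k_{ij}=\frac{K_h(X_i-X_j)}{Nf(X_i)},\qquad v_i=\sum_{j\ne i}k_{ij},\qquad v_i^*=\frac{\xi_i}{f(X_i)}.
$$
Integrating over $X_i$ cancels the factor $f(X_i)$ in the denominators. Therefore
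$$
E[k_{ij}\mid X_j]\le\frac1N,\qquad Ev_i\le1,\qquad E|v_i^*-v_i|\le\Delta\int q. \tag{5}
$$

## 3. The model is false: proof of (ii)

Given $X_1$, the variable $v_1$ has mean $\mu=(K_h*f)(X_1)/f(X_1)$ and variance at most $\|K\|_\infty\,\mu/(Nh^df(X_1))$. Also $E|\mu-1|\le\|K_h*f-f\|_1\to0$. The conditional Chebyshev inequality gives $v_1\to1$ in probability, and then (5) gives $v_1^*\to1$ in probability.

Let $g_\theta=\psi(f/f_\theta)$. By (3) and bounded convergence,
$$
E\Big|\frac Zn-\frac1n\sum_i g_{\hat\theta}(X_i)\Big|\lesssim E\min(1,|\log v_1^*|)\to0 .
$$
By (3) and (M), $|g_\theta-g_{\theta'}|\lesssim\ell\,|\theta-\theta'|$. Hence $Eg_\theta(X)$ is continuous in $\theta$. Moreover, the law of large numbers, applied to $\ell$ and to the points of a finite $\varepsilon$-net of $\Theta$, shows that $n^{-1}\sum_ig_\theta(X_i)\to Eg_\theta(X)$ in probability, uniformly in $\theta$. So
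$$
Z/n\ge\min_{\theta\in\Theta}Eg_\theta(X)-o_P(1).
$$

This minimum is positive. Indeed, $u=f_\theta(X)/f(X)$ satisfies $Eu\le1$, and
$$
g_\theta(X)=\frac{1-u}{\alpha u+t}=(1-u)+\frac{\alpha(1-u)^2}{\alpha u+t}.
$$
Thus $Eg_\theta(X)>0$ unless $u=1$ almost surely. In that case $f_\theta=f$ almost everywhere, since both integrate to one, and this is excluded. Hence $P(Z>0)\to1$. ∎

## 4. The variance is bounded by the mean

Let $S=\sum_i\psi(v_i)$. This is $Z$ with $f$ in place of $f_{\hat\theta}$ and with $\Delta=0$. By (2),
$$
ES=-nD,\qquad\text{where}\quad D=(1-Ev_1)+tE\chi(v_1).
$$
Both terms of $D$ are nonnegative, by (5). Since $\chi(v)=(\alpha+tv)\psi(v)^2$, we get
$$
E\big[(1+v_1)\psi(v_1)^2\big]\lesssim E\chi(v_1)\lesssim D. \tag{6}
$$

**Proposition 2.** *Under* (K), *for every density $f$,*
$$
\liminf_{n\to\infty} nh^dD>0\qquad\text{and}\qquad \operatorname{Var}S=O(nD).
$$

*Proof.* Define
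$$
b_{ij}=\frac{k_{ij}}{1+k_{ij}},\qquad \delta=1-NEb_{12}.
$$
Since $k_{ij}-b_{ij}=k_{ij}b_{ij}\ge b_{ij}^2$,
$$
\delta=(1-Ev_1)+NE[k_{12}b_{12}]\ \ge\ NEb_{12}^2. \tag{7}
$$
By (2), the effect of $X_j$ on the $i$th term of $S$ is
$$
c_{ij}:=\psi(v_i)-\psi(v_i-k_{ij})=k_{ij}\,w(v_i)\,w(v_i-k_{ij}). \tag{8}
$$
We prove three estimates:
$$
\text{(a) }\ \liminf nh^d\delta>0,\qquad
\text{(b) }\ \delta\lesssim D+\frac1n,\qquad
\text{(c) }\ \operatorname{Var}S\lesssim n(D+\delta).
$$
They imply the proposition, because (a) gives $n\delta\to\infty$, and then (b) gives $\delta\lesssim D$ for large $n$.

**(a)** Let $U$ have density $K$ and be independent of $X$. We have
$$
NEb_{12}=\iint\frac{Nf(x)}{Nf(x)+K_h(x-y)}\,K_h(x-y)f(y)\,dx\,dy,
$$
with $0/0=0$. Substitute $x=y+hu$. Once $Nh^d\ge1$, this gives
$$
\delta=E\,\frac{K(U)}{K(U)+Nh^df(X+hU)}\ \ge\ \frac1{Nh^d}\,E\,\frac{K(U)}{K(U)+f(X+hU)} .
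$$
The last expectation stays bounded away from zero, because $K(U)>0$ almost surely and $f(X+hU)=O_P(1)$. The latter holds since
$$
P(f(X+hU)>M)\le P(f(X)>M)+\|K_h*f-f\|_1 .
$$

**(b)** We have the pointwise bound
$$
\sum_{j\ne1}k_{1j}b_{1j}\le4\sum_{j\ne1}k_{1j}c_{1j}+4\chi(v_1). \tag{9}
$$
Indeed, if $v_1\le2$, then $b_{1j}\le k_{1j}\le4c_{1j}$ by (8), since $w\ge1/2$ on $[0,2]$. If $v_1>2$, the left side is at most $v_1\le4\chi(v_1)$.

Let $E_1$ and $\operatorname{Cov}_1$ denote expectation and covariance given $X_1$. Put $m=E_1k_{12}$, $\bar\psi=E_1\psi(v_1)$ and $\bar\chi=E_1\chi(v_1)$. Given $X_1$, the variables $k_{1j}$ and $v_1-k_{1j}$ are independent. Using this and then (2),
$$
\begin{aligned}
\sum_{j\ne1}E_1\big[(k_{1j}-m)c_{1j}\big]
&=\operatorname{Cov}_1\big(v_1-1,\psi(v_1)\big)\\
&=\bar\chi-(\bar\psi+t\bar\chi)\bar\psi
\ \le\ (1-t\bar\psi)\bar\chi\ \le\ \bar\chi/\alpha .
\end{aligned}
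$$
Also $\sum_{j\ne 1}c_{1j}\le v_1w(v_1)/\alpha\le1/(\alpha t)$ by (8), and $Em\le1/N$ by (5). Hence
$$
E\sum_{j\ne1}k_{1j}c_{1j}\lesssim E\chi(v_1)+\frac1n .
$$
Together with (7) and (9), this proves (b).

**(c)** We first compare $c=c_{ij}$ with $b=b_{ij}$. Write $k=k_{ij}$ and $w=w(v_i)$. By (2), $w(v_i-k)=w+tc$, so (8) reads $c=kw(w+tc)$. Adding $kc$ to both sides and dividing by $1+k$ gives
$$
c=b\,(w^2+twc+c).
$$
The bracket is bounded, so $c\lesssim b$. Since $|w^2-1|\lesssim|\psi(v_i)|$, we conclude that
$$
c_{ij}=b_{ij}(1+e_{ij}),\qquad\text{where}\quad|e_{ij}|\lesssim|\psi(v_i)|+b_{ij}\lesssim1. \tag{10}
$$

The variable $S_j=1+\sum_{i\ne j}\psi(v_i-k_{ij})$ does not depend on $X_j$, and
$$
S-S_j=\psi(v_j)+(B_j-1)+R_j,\qquad B_j=\sum_{i\ne j}b_{ij},\qquad R_j=\sum_{i\ne j}b_{ij}e_{ij}.
$$
We bound the second moments of these three terms.

First, $E\psi(v_j)^2\lesssim D$ by (6).

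Second, given $X_j$, the summands of $B_j$ are independent, and $E[B_j\mid X_j]\in[0,1]$ by (5). So by (7),
$$
E(B_j-1)^2\le NEb_{12}^2+E\big(1-E[B_j\mid X_j]\big)\le2\delta .
$$

Third, if $B_j\le2$, then $R_j^2\le2\sum_{i\ne j}b_{ij}e_{ij}^2$ by Cauchy–Schwarz. If $B_j>2$, then $|R_j|\lesssim B_j\le2(B_j-1)$. Sum over $j$ and use (10), $b_{ij}\le1$ and $\sum_{j\ne i}b_{ij}\le v_i$:
$$
\sum_jR_j^2\lesssim\sum_iv_i\psi(v_i)^2+\sum_j\sum_{i\ne j}b_{ij}^2+\sum_j(B_j-1)^2 .
$$
By (6), (7) and the second bound, the right side has expectation $\lesssim n(D+\delta)$.

Thus $\sum_jE(S-S_j)^2\lesssim n(D+\delta)$, and the Efron–Stein inequality gives (c). ∎

## 5. The model is true: proof of (i)

By Proposition 2 and the hypotheses of (i),
$$
\log n=o(nD)\qquad\text{and}\qquad n\Delta=o(nD). \tag{11}
$$

**The kernel part.** Proposition 2 and Chebyshev's inequality give $S=-nD+o_P(nD)$. By (6) and Markov's inequality, $\sum_i\psi(v_i)^2=O_P(nD)$. Both $\psi$ and $\psi^2$ are Lipschitz, and $\sum_i|v_i^*-v_i|=o_P(nD)$ by (5) and (11). Therefore
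$$
\sum_i\psi(v_i^*)=-nD+o_P(nD),\qquad\sum_i\psi(v_i^*)^2=O_P(nD). \tag{12}
$$

**The parametric part.** Put $a_i=\log\big(f_{\hat\theta}(X_i)/f(X_i)\big)$. Since $f\in\mathcal P$, the $a_i$ are almost surely finite by (M), and $\sum_ia_i\ge0$ by the definition of $\hat\theta$. We claim that
$$
A:=\sum_i\rho(a_i)=O_P(\log n). \tag{13}
$$
We use the standard device of passing to the midpoint density $(f+f_\theta)/2$ (see [4, Chapter 4]). Let
$$
J(\theta)=\sum_i\log\frac{f(X_i)+f_\theta(X_i)}{2f(X_i)} .
$$
Then $Ee^{J(\theta)}\le1$ for each $\theta$. The set $\Theta$ contains a $1/n$-net with $O(n^p)$ points. By Markov's inequality and a union bound, the maximum of $J$ on this net is at most $(p+1)\log n$ with probability tending to one. By (M), moving $\hat\theta$ to the nearest net point changes $J$ by at most $n^{-1}\sum_i\ell(X_i)=O_P(1)$. Hence $J(\hat\theta)\le(p+1)\log n+O_P(1)$. Now (13) follows from
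$$
J(\hat\theta)=\frac12\sum_ia_i+\sum_i\log\cosh\frac{a_i}2\ \ge\ \sum_i\log\cosh\frac{a_i}2
$$
and the elementary bound $\rho(a)\lesssim\log\cosh(a/2)$.

**Conclusion.** We have $Z=\sum_i\psi(v_i^*e^{-a_i})$. By (4), the inequality $\sum_ia_i\ge0$, and Cauchy–Schwarz,
$$
Z\le\sum_i\psi(v_i^*)+C\Big(A\sum_i\psi(v_i^*)^2\Big)^{1/2}+CA .
$$
By (11)–(13), the right side equals $-nD+o_P(nD)$. Thus $P(Z<0)\to1$. This establishes (1) and completes the proof of Theorem 1. ∎
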